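# Type IIB D-brane interactions at finite distance from the D-instanton matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop potentials of the D-instanton matrix model are known to agree with supergravity at leading order in the inverse distance. We obtain results valid at finite distance, including for non-abelian backgrounds whose spectrum is unknown. For a brane with flux and a 1/4 supersymmetric 3-brane–instanton bound state with arbitrary moduli, we bound the potential on both sides by explicit functions of the charges. We also prove that attraction in supergravity forces a tachyon, with a sharp bound on the distance at which it appears. For arbitrary backgrounds in four directions we resum the $F^4$ term into an exact sum of squares, so that the potential is never positive, and we determine when it vanishes. For constant fluxes the potential never exceeds the supergravity one.

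## 1 Introduction

This paper concerns the one-loop potential $W(b)$ between two D-brane configurations at distance $b$ in the D-instanton matrix model [2]. Chepelev and Tseytlin [1] compared it with the supergravity potential $\mathcal V(b)$ for two systems:

(i) D-instantons and a 1/2 supersymmetric 'Dp-brane', $p\le5$, described by constant fluxes;

(ii) a 'D-string' and the 1/4 supersymmetric bound state $3\Vert i$ of 3-branes and D-instantons, described by a Yang–Mills instanton on a four-torus.

They found that the leading terms at large $b$ coincide, and traced this to the $F^4$ term of the super Yang–Mills (SYM) effective action (see also [3]). The agreement was later extended to 1/8 supersymmetric states [4], to general matrix backgrounds and their multipole moments [5], and in special cases to two loops [6]. For a recent application in the instanton model see [7].

These comparisons are expansions in $1/b$. Closed expressions at finite $b$ exist when the fluctuation spectrum is known, as it is for constant fluxes [8, 9]. For a general instanton it is not known. Nor is the expansion uniform on moduli space, since for an instanton of size $\rho$ it requires $b\gg1/\rho$. We shall obtain finite-distance results for both systems without finding the spectrum.

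**(i)** For constant fluxes, $W\le\mathcal V$ at every distance above the tachyon threshold. For $p\le3$ we may also replace the two branes by *arbitrary* configurations in parallel 4-planes. Then $W$ is given by the exact formula (3.4), which shows that $W\le0$. For classical solutions on a torus, $W$ vanishes identically only if the relative background is a direct sum of a self-dual and an anti-self-dual one. The sign theorem fails in five directions.

**(ii)** We replace the D-string by any 'Dp-brane' with block-diagonal flux on $T^4\times T^2$, and allow any smooth instanton. The supergravity potential is
$$
\mathcal V=-\frac{\mathcal C_3}{b^2}\,(f^2-\alpha^2)(f^2-\kappa^2),\qquad \mathcal C_3>0, \tag{1.1}
$$
where $f,\alpha,\kappa\ge0$ are fixed by the charges and the torus. We prove three statements.

- For $b^2>|f-\alpha|$, $W$ lies between two explicit functions that do not depend on the instanton moduli. Consequently $W=\mathcal V+O(b^{-6})$ uniformly on moduli space.
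- At fixed moduli the terms of order $b^{-4}$ and $b^{-6}$ vanish. We compute the $b^{-8}$ term, which is never repulsive. In [1] the remainder was left as $O(b^{-4})$.
- If $\mathcal V<0$, then for every instanton there is a tachyon, at some relative position on the torus, whenever
$$
b^2<b_*^2\equiv\max\{f-\max(\alpha,\kappa),\ \min(\alpha,\kappa)-f\}. \tag{1.2}
$$
The right-hand side is positive exactly when $\mathcal V<0$, and it cannot be increased.

We have not found these results in the literature, but several ingredients are known. The positivity in (3.4) is a case of Lieb's convexity theorem [10]. The pairing of fluctuation spectra in an instanton background is due to [11]. Our main tool for (ii), the sum rule (3.10), is a finite proper-time form of the relation between the Chern classes of a bundle and of its Nahm transform [12]. Bounding low eigenvalues by an index theorem and a deformation of the gauge field goes back to [13]. Tachyons of the constant-flux representative of the T-dual bound state were studied in [9].

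In section 2 we give the supergravity potentials. In section 3 we prove the general statements about SYM determinants, and in section 4 we apply them to the matrix model.

All results concern the one-loop potential. We do not treat 1/8 supersymmetric states, and we do not prove $W\le\mathcal V$ at all distances for non-constant instantons.

## 2 Supergravity description

We set $2\pi\alpha'=1$. A torus $T^d$ and its dual $\tilde T^d$ have volumes related by $V_d\tilde V_d=(2\pi)^d$. A 'Dp-brane' with $p+1=2l$ carries world-volume fluxes $1/f_1,\dots,1/f_l$ and instanton charge $n_{-1}$. As in [1], $\mathcal V$ is the part of the probe action that is linear in the source charges, taken at large instanton numbers.

### 2.1 D-instantons and a 'Dp-brane'

For a source of $N_{-1}$ D-instantons at distance $r$, the result of [1] is
$$
\mathcal V=-\frac{(3-l)!\;\mathcal C_l\,P(f_1,f_2,f_3)}{r^{8-2l}},\qquad 
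\mathcal C_l=\frac{n_{-1}N_{-1}\tilde V_{2l}}{(4\pi)^l}. \tag{2.1}
$$
Here $f_k=0$ for $k>l$, and
$$
P=2\sum_k f_k^4-\Big(\sum_kf_k^2\Big)^2=\big[f_3^2-(f_1+f_2)^2\big]\big[f_3^2-(f_1-f_2)^2\big]. \tag{2.2}
$$

### 2.2 A 'Dp-brane' and the 3-brane–instanton bound state

Let the $3\Vert i$ state wrap $T^4$ (directions $m=1,\dots,4$), and smear it over $T^2$ (directions $5,6$). The background is [1, 14]
$$
ds^2=(H_{-1}H_3)^{1/2}\big[H_3^{-1}dy_mdy_m+dy_5^2+dy_6^2+dx_idx_i\big],
$$
$$
e^\phi=H_{-1},\qquad C_0=H_{-1}^{-1}-1,\qquad C_{1234}=H_3^{-1}-1 .
$$
The harmonic functions are $H_p=1+Q_p/r^2$, with $Q_{-1}=4\pi^2gN_{-1}/V_6$ and $Q_3=gN_3/V_2$.

A 5-brane probe with fluxes $1/f_1,1/f_2$ on $T^4$ and $1/f_3$ on $T^2$ has the action
$$
I=-\frac{2\pi n_{-1}}{g}\Big\{1+\frac{\sqrt{\mathcal D}-1}{H_{-1}}-(H_3^{-1}-1)f_1f_2\Big\},
$$
$$
\mathcal D=\Big(1+\frac{H_{-1}}{H_3}f_1^2\Big)\Big(1+\frac{H_{-1}}{H_3}f_2^2\Big)\big(1+H_{-1}H_3f_3^2\big). \tag{2.3}
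$$
The last term in $I$ is the $C_4$ coupling. Its sign is such that the supersymmetric probe with $f_1=f_2$, $f_3=0$ feels no force. Setting some $f_k$ to zero gives smeared branes of lower dimension. The D-string of [1] has $f_1=f_2=0$.

Write $I=I^{(0)}-\mathcal V$ and expand for $f_k^2\sim Q_3/Q_{-1}\ll1$. This gives
$$
\mathcal V=\frac{2\pi n_{-1}}{g\,r^2}\Big\{\frac{Q_3}{2}\big[f_3^2-(f_1-f_2)^2\big]-\frac{Q_{-1}}8P\Big\}.
$$
By (2.2) this is (1.1), with $b=r$ and
$$
f=|f_3|,\qquad \alpha=|f_1-f_2|,\qquad \kappa^2=(f_1+f_2)^2+\frac{16\pi^2N_3}{N_{-1}\tilde V_4}. \tag{2.4}
$$

## 3 One-loop SYM effective action at finite mass

Let $Y_\mu$ be Hermitian operators with $[Y_\mu,Y_\nu]=iF_{\mu\nu}$, and let $\Delta=Y_\mu Y_\mu$. The one-loop effective action with mass $b>0$ is [1, 2]
$$
W=-\int_0^\infty\frac{ds}{s}\,e^{-b^2s}\,S(s),
$$
$$
S=\mathrm{Tr}_{10}\,e^{-s(\Delta+2iF)}-2\,\mathrm{Tr}\,e^{-s\Delta}-\tfrac12\mathrm{Tr}_{16}\,e^{-s(\Delta+\frac i2\gamma_{\mu\nu}F_{\mu\nu})}. \tag{3.1}
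$$
The three terms come from the vector, the ghosts and the spinor. We consider $W$ only where the bosonic operator $b^2+\Delta+2iF$ is positive. A negative mode of this operator is a tachyon.

### 3.1 Arbitrary background in four directions

Let $Y_1,\dots,Y_4$ be either four Hermitian matrices or the covariant derivatives of a smooth gauge field on $\tilde T^4$. Let the other $Y_\mu$ vanish. No field equation is assumed.

Denote by $\Sigma_\pm$ the restrictions of $\frac i2\gamma_{mn}F_{mn}$ to the Weyl spinors $S_\pm$ of $SO(4)$. They depend only on the self-dual and anti-self-dual parts $F^\pm$ respectively, and they are traceless in the spinor index. The operators $\Delta_\pm=\Delta+\Sigma_\pm$ are the two blocks of $(\gamma_mY_m)^2$, so they are non-negative.

The vector of $SO(4)$ is $S_+\otimes S_-$, and the spinor of $SO(10)$ contains four copies of $S_+\oplus S_-$. On $S_+\otimes S_-$ define
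$$
\Delta_{tu}=\Delta+t\Sigma_++u\Sigma_-,\qquad k(t,u)=\mathrm{Tr}\,e^{-s\Delta_{tu}}.
$$
Then (3.1) becomes
$$
S=k(1,1)-k(1,0)-k(0,1)+k(0,0). \tag{3.2}
$$
The last term accounts for the six scalars and the ghosts.

Since $\Delta_{0u}$ acts trivially on $S_+$ and $\Sigma_+$ is traceless there, $\partial_tk(0,u)=0$. In the same way $\partial_uk(t,0)=0$. Taylor's formula in each variable therefore gives
$$
S=\int_0^1\!dt\int_0^1\!du\,(1-t)(1-u)\,\partial_t^2\partial_u^2k(t,u). \tag{3.3}
$$

Each $\Delta_{tu}$ is a convex combination of the four corner operators, so $R=(b^2+\Delta_{tu})^{-1}$ is positive. Put
$$
A=R^{1/2}\Sigma_+R^{1/2},\qquad B=R^{1/2}\Sigma_-R^{1/2}.
$$
By Duhamel's formula the fourth derivative in (3.3) is a sum of traces of four heat kernels. On the torus it is $O(s^2)$, so no ultraviolet regulator is needed. The integral over $s$ turns the heat kernels into resolvents and gives
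$$
\partial_t^2\partial_u^2\,\mathrm{Tr}\ln(b^2+\Delta_{tu})=-4\,\mathrm{Tr}A^2B^2-2\,\mathrm{Tr}ABAB .
$$
In terms of the Hilbert–Schmidt norm, we conclude that
$$
\boxed{\,W=-\int_0^1\!dt\int_0^1\!du\,(1-t)(1-u)\Big(2\Vert AB\Vert^2+\Vert AB+BA\Vert^2\Big)\le0\,.} \tag{3.4}
$$
At large $b$ this reduces to the $F^4$ term of [1].

We next determine when $W$ vanishes. Shift $Y_m\to Y_m-z_m$, and suppose that $W=0$ for all large $b$ and all $z$ in an open set.

Then (3.4) at $t=u=0$ gives $F^+(b^2+\Delta)^{-1}F^-=0$ for all components of $F^\pm$. Expanding in $1/b^2$ gives $F^+(\Delta-z^2)^nF^-=0$ for every $n$. The terms of highest degree in $z$ then give $F^+(z\cdot Y)^nF^-=0$.

Thus $F^+wF^-=0$ for every symmetrised word $w$ in the $Y_m$. A general word differs from its symmetrisation by terms $w'(F^++F^-)w''$, with $w'$ and $w''$ shorter. By induction on the length,
$$
F^+\,Y_{m_1}\cdots Y_{m_n}\,F^-=0 . \tag{3.5}
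$$
So $F^+$ vanishes on the $Y$-invariant subspace generated by the range of $F^-$, and $F^-$ vanishes on its orthogonal complement.

For finite matrices the Jacobi identity gives $\mathrm{Tr}\,F_{mn}{*F}_{mn}=0$ on each of the two subspaces. Hence the $Y_m$ commute.

A solution of the Yang–Mills equations on $\tilde T^4$ is locally real-analytic. The ranges of $F^-$ and its covariant derivatives then span a parallel sub-bundle, which $F^+$ annihilates by (3.5). The connection is therefore a direct sum of a self-dual and an anti-self-dual one. Conversely, such a sum has $AB=0$, so that $W=0$.

The restriction to four directions is needed. Take the five $4\times4$ matrices $Y_m=\gamma_m$. On the vector, the non-zero eigenvalues of the spin coupling are $16,-4$, with multiplicities $4,16$. On the spinor they are $20,4,-4$, with multiplicities $4,20,40$. Equation (3.1) then gives $W=15360/b^8+\dots>0$.

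### 3.2 Constant abelian background

For constant fluxes $f_1,\dots,f_l$ with $l\le3$, the known result [1, 8] is
$$
W=-\mathcal C_l\int_0^\infty\frac{ds}{s^{1+l}}\,e^{-b^2s}\,\mathcal B(s), \tag{3.6}
$$
$$
\mathcal B=2\Big[\sum_k(\cosh2f_ks-1)-4\Big(\prod_k\cosh f_ks-1\Big)\Big]\prod_k\frac1{\sigma(f_ks)},
$$
where $\sigma(x)=\sinh x/x$ and the rank is included in $\mathcal C_l$. We shall show that
$$
\mathcal B\ge s^4P,\qquad \mathcal B=s^4P+O(s^8), \tag{3.7}
$$
with equality in the first relation only if $P=0$. The argument is the usual one for the distortion of cross-ratios by a map with negative Schwarzian derivative.

Let $y(v)=\cosh\sqrt v$, and set
$$
v_0=f_3^2s^2,\qquad v_{1,2}=(f_1\pm f_2)^2s^2,\qquad y_j=y(v_j).
$$
Square brackets will denote divided differences, understood as derivatives at equal arguments. The addition formulae give
$$
\mathcal B=\frac{(y_1-y_0)(y_2-y_0)}{y'(v_0)\,y[v_1,v_2]},\qquad s^4P=(v_1-v_0)(v_2-v_0).
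$$
These two quantities have the same sign and vanish together. When they are non-zero,
$$
\frac1{s^4P}-\frac1{\mathcal B}=d[v_1,v_2],\qquad d(v)=\frac{y'(v_0)}{y(v)-y_0}-\frac1{v-v_0}. \tag{3.8}
$$

The function $d$ is smooth at $v_0$, and its derivative has the sign of $y[v,v_0]^2-y'(v)y'(v_0)$. With $v=x^2$ and $v_0=x_0^2$, it is thus increasing provided
$$
\sigma(x)\sigma(x_0)<\sigma\Big(\frac{x+x_0}2\Big)^2\sigma\Big(\frac{x-x_0}2\Big)^2\qquad(v\ne v_0).
$$
This holds for each factor of $\sigma(x)=\prod_{n\ge1}(1+\epsilon_nx^2)$, where $\epsilon_n=(\pi n)^{-2}$, because
$$
(1+\epsilon x^2)(1+\epsilon x_0^2)\le\Big(1+\epsilon\frac{x^2+x_0^2}{2}\Big)^2<\Big(1+\epsilon\frac{(x+x_0)^2}4\Big)^2\Big(1+\epsilon\frac{(x-x_0)^2}4\Big)^2 .
$$
Hence $d[v_1,v_2]>0$. Both parts of (3.7) now follow from $\mathcal B-s^4P=\mathcal B\,s^4P\,d[v_1,v_2]$.

### 3.3 Instanton with a constant flux: a sum rule

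Let $Y_m=i\partial_m+A_m-z_m$ act on a bundle of rank $N$ over $\tilde T^4$. Assume that $F^-$ is a constant two-form times the unit matrix, and let $F^+$ be arbitrary. By the Bianchi identity, such a field solves the Yang–Mills equations. Define
$$
\alpha^2=F^-_{mn}F^-_{mn},\qquad \kappa^2=\frac1{N\tilde V_4}\int\mathrm{tr}\,F^+_{mn}F^+_{mn},\qquad c=\frac{N\tilde V_4}{16\pi^2}.
$$
Then $\Sigma_-=\alpha\tau$, where $\tau$ is a constant traceless $2\times2$ matrix with $\tau^2=1$. Formulae at $\alpha=0$ are understood as limits.

The parameter $z$ lies on $T^4$, since a shift by a period is a gauge transformation. We write $\langle\cdot\rangle$ for the average over $z$, and put
$$
K(s)=\langle\mathrm{Tr}\,e^{-s\Delta}\rangle,\qquad K_+(s)=\langle\mathrm{Tr}\,e^{-s\Delta_+}\rangle .
$$
The non-zero spectra of $\Delta_\pm$ coincide, and the index theorem gives
$$
K_+-2\cosh(\alpha s)\,K=\dim\ker\Delta_+-\dim\ker\Delta_-=c\,(\kappa^2-\alpha^2). \tag{3.9}
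$$

There is a second identity that does not depend on the moduli. Let
$$
M(u,v)=\langle\mathrm{Tr}\,e^{-u\Delta_+}e^{-v\Delta}\rangle,
$$
where the trace includes $S_+$. We claim that for all $s>0$
$$
\boxed{\,\int_0^sdv\,\frac{\sinh\alpha v}{\alpha}\,M(s-v,v)=c\,.} \tag{3.10}
$$

First we bound the integrand. Expanding in the eigenvectors of $\Delta_+$ and $\Delta$ shows that $M(s-v,v)$ is a positive combination of exponentials in $v$, and so is convex. Its values at $v=0$ and $v=s$ are $K_+$ and $2K$.

Now take an eigenvector of $\Delta$ with eigenvalue $E$, combined with two orthonormal spinors. The two expectation values of $\Sigma_+$ are opposite. By Jensen's inequality, the two expectation values of $e^{-u\Delta_+}$ add up to at least $2e^{-uE}$. Therefore
$$
2K\le M(s-v,v)\le2K+\Big(1-\frac vs\Big)(K_+-2K). \tag{3.11}
$$
As $s\to0$, both $2K$ and $K_+$ behave as $2c/s^2$. So (3.10) holds in this limit, and it remains to show that its left-hand side is independent of $s$.

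Write the off-diagonal blocks of $\gamma_m$ as $\sigma_m$ and $\bar\sigma_m$. Then
$$
\Delta_+e^{-u\Delta_+}=\sigma_mY_m\,e^{-u\Delta}(\cosh\alpha u-\tau\sinh\alpha u)\,\bar\sigma_nY_n .
$$
Introduce
$$
C_{mn}(u,v)=\langle\mathrm{Tr}\,Y_me^{-u\Delta}Y_ne^{-v\Delta}\rangle=C_{nm}(v,u).
$$
The tensor $\omega_{mn}=\mathrm{tr}(\sigma_m\tau\bar\sigma_n)$ is antisymmetric, because $\tau$ is traceless. Taking the spinor trace gives
$$
\partial_uM=-2\cosh(\alpha u)\,C_{mm}+\sinh(\alpha u)\,\omega_{mn}C_{mn}. \tag{3.12}
$$
These traces are continuous for $u,v\ge0$ with $u+v>0$, since at least one heat kernel is smoothing.

The $s$-derivative of the left-hand side of (3.10) is
$$
\frac{\sinh\alpha s}{\alpha}\,2K+\int_0^sdv\,\frac{\sinh\alpha v}{\alpha}\,\partial_uM(s-v,v).
$$
Insert (3.12) and symmetrise the integrand under $u\leftrightarrow v$, where $u=s-v$. The $\omega$ term is odd and drops out. In the other term, $2\sinh\alpha v\cosh\alpha u$ is replaced by $\sinh\alpha s$. The derivative becomes
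$$
\frac{\sinh\alpha s}{\alpha}\Big[2K-\int_0^sdv\,C_{mm}(s-v,v)\Big].
$$
The bracket vanishes, because periodicity in $z$ gives
$$
0=\Big\langle\frac{\partial}{\partial z_m}\mathrm{Tr}\,Y_me^{-s\Delta}\Big\rangle=-4K+2\int_0^sdv\,C_{mm}(s-v,v).
$$
This proves (3.10).

To use the sum rule, define $\varrho(s)$ by
$$
K=\frac{c\,\alpha^2\,(1-\varrho)}{2(\cosh\alpha s-1)} . \tag{3.13}
$$
Then (3.9) reads $K_+-2K=c(\kappa^2-\alpha^2\varrho)$. Inserting (3.11) into (3.10) gives
$$
0\le c\varrho\le(K_+-2K)\,\frac{\sinh\alpha s-\alpha s}{\alpha^3s}.
$$
Solving for $\varrho$, we obtain bounds that contain no moduli:
$$
0\le\varrho\le\varrho_1\equiv\frac{\kappa^2}{\alpha^2}\Big(1-\frac{\alpha s}{\sinh\alpha s}\Big). \tag{3.14}
$$

### 3.4 The lowest eigenvalues

In the background of section 3.3, let $\lambda$ and $\lambda_+$ be the lowest eigenvalues of $\Delta$ and $\Delta_+$, minimised over $z$. We shall prove
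$$
\boxed{\,\alpha\le\lambda\le\max(\alpha,\kappa),\qquad 0\le\lambda_+\le\max(\alpha-\kappa,0)\,.} \tag{3.15}
$$
For a constant abelian field the Landau levels saturate both upper bounds. The lower bounds follow from $\Delta_\pm\ge0$.

Consider first $\lambda$. If $\alpha>\kappa$, then by (3.9) $\Delta_-$ has a zero mode, so $\lambda=\alpha$.

Let $\alpha\le\kappa$, and suppose that $\lambda>\alpha$. Then $\Delta_-\ge\lambda-\alpha>0$. The projector $\Pi$ on $\ker\Delta_+$ has rank $c(\kappa^2-\alpha^2)$, and the rest of the spectrum of $\Delta_+$ is at least $\lambda-\alpha$. For $u+v=s\ge1$, Hölder's inequality gives
$$
\mathrm{Tr}\,(1-\Pi)e^{-u\Delta_+}e^{-v\Delta}\le\big(\mathrm{Tr}\,e^{-s\Delta_-}\big)^{u/s}\big(2\,\mathrm{Tr}\,e^{-s\Delta}\big)^{v/s}\le\mathrm{const}\cdot e^{-u(\lambda-\alpha)-v\lambda}.
$$
The non-zero modes therefore contribute $O(s^2e^{-s(\lambda-\alpha)})$ to (3.10). Letting $s\to\infty$, we find
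$$
c=\Big\langle\mathrm{Tr}\,\frac{\Pi}{\Delta^2-\alpha^2}\Big\rangle\le c\,\frac{\kappa^2-\alpha^2}{\lambda^2-\alpha^2}. \tag{3.16}
$$
Hence $\lambda\le\kappa$.

Now consider $\lambda_+$. If $\alpha<\kappa$, then $\Delta_+$ has a zero mode by (3.9). If $\alpha=\kappa$, we have just shown that $\lambda=\alpha$. So $\Delta_-$ has a zero mode at some $z$, and since the index is zero, so does $\Delta_+$. If $\kappa=0$, then $\lambda_+=\lambda=\alpha$.

There remains the case $\alpha>\kappa>0$. By Bloch decomposition, $\lambda_+$ is the bottom of the spectrum of $\Delta_+$ on the covering space $\mathbb R^4$. There we may add any constant two-form $\varphi$ to $F$. Denote the new operators by primes, and put $|\varphi|^2=\varphi_{mn}\varphi_{mn}$.

For a smooth compactly supported spinor $\psi$, use the standard localised trial states
$$
\psi_y(x)=e^{i\theta_y(x)}h(x-y)\psi(x),\qquad h(x)=\frac t\pi\,e^{-tx^2/2}.
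$$
Here $\theta_y$ transforms the potential of $\varphi$ to the symmetric gauge centred at $y$. On integrating over $y$, the cross terms vanish by parity. This leaves
$$
\int d^4y\,\Vert Y\psi_y\Vert^2=\Vert Y'\psi\Vert^2+\Big(2t+\frac{|\varphi|^2}{8t}\Big)\Vert\psi\Vert^2,\qquad \int d^4y\,\Vert\psi_y\Vert^2=\Vert\psi\Vert^2 .
$$
The spin couplings $\Sigma_+$ and $\Sigma'_+$ differ by a matrix of norm $|\varphi^+|$. Choosing $t=|\varphi|/4$ gives
$$
\lambda_+\le\lambda_+'+|\varphi|+|\varphi^+|. \tag{3.17}
$$

Fix $\alpha_0$ with $0<\alpha_0<\kappa$. Choose $\varphi$ close to $-(1-\alpha_0/\alpha)F^-$, with periods in $2\pi\mathbb Q$. On a finite cover of the torus, $\varphi$ is the curvature of a line bundle. The field $F+\varphi$ is again of the type in section 3.3, with parameters close to $(\alpha_0,\kappa)$. Its index (3.9) is positive, so $\lambda'_+=0$.

Passing to the limit in $\varphi$ in (3.17) gives $\lambda_+\le\alpha-\alpha_0$. Letting $\alpha_0\to\kappa$ completes the proof of (3.15).

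## 4 Matrix model description

Two branes are described by a block-diagonal background with blocks $X^{(1)}_\mu$ and $X^{(2)}_\mu$, separated by $b$ in a transverse direction. Integrating out the off-diagonal blocks gives (3.1), with [1]
$$
Y_\mu=X^{(1)}_\mu\otimes1-1\otimes X^{(2)*}_\mu .
$$
A brane wrapped on $T^d$ is represented by covariant derivatives on $\tilde T^d$, and the rank of the bundle is its instanton number. The shift $z$ is the relative position on $T^d$. Averaging over it corresponds to the smearing in section 2.

### 4.1 D-instantons and a 'Dp-brane'

For constant fluxes, $W$ is given by (3.6). Replacing $\mathcal B$ by $s^4P$ in that formula gives exactly (2.1). Hence
$$
\mathcal V(b)-W(b)=\mathcal C_l\int_0^\infty\frac{ds}{s^{1+l}}\,e^{-b^2s}\,(\mathcal B-s^4P)\ge0 \tag{4.1}
$$
at every distance above the tachyon threshold. Equality holds only in the supersymmetric case $P=0$, where both potentials vanish.

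The difference is a Laplace transform of a non-negative function, so it decreases with $b$. The matrix model force is therefore at least as attractive as the supergravity force.

For $p\le3$ we may drop the assumptions of constant flux and of supersymmetry. Let both blocks be arbitrary configurations in directions $1,\dots,4$, either finite matrices or gauge fields on $\tilde T^4$. By (3.4), their interaction potential is non-positive at every relative position where it is defined.

Section 3.1 also gives a converse to the no-force property. Two finite blocks have identically vanishing potential only if each consists of commuting matrices. Two classical solutions on $\tilde T^4$ have identically vanishing potential if and only if the relative bundle splits into a self-dual and an anti-self-dual part. Each of these parts is supersymmetric.

### 4.2 A 'Dp-brane' and the 3-brane–instanton bound state

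The first block is any smooth $SU(N_{-1})$ instanton on $\tilde T^4$, constant along $\tilde T^2$, with
$$
G_{mn}=*G_{mn},\qquad \int\mathrm{tr}\,G_{mn}G_{mn}=16\pi^2N_3 .
$$
The second block has rank $n_{-1}$ and constant fluxes $f_1,f_2,f_3$.

On $\tilde T^4$ the relative field is of the type in section 3.3, with $N=n_{-1}N_{-1}$. Since $\mathrm{tr}\,G_{mn}=0$, its parameters $\alpha$ and $\kappa$ are precisely those in (2.4). In this subsection $W$ is averaged over the relative position on $T^6$.

The Laplacian on $\tilde T^2$ contributes the factor $\tilde V_2f/(4\pi\sinh fs)$ to $S$. It multiplies the sum of four terms:

- $2\cosh(\alpha s)K_+$, from the polarisations $1,\dots,4$;
- $2\cosh(2fs)K$, from the polarisations $5,6$;
- $2K$, from the other four polarisations and the ghosts;
- $-2\cosh(fs)\,[K_++2\cosh(\alpha s)K]$, from the fermions.

The sum factorises. With $\Lambda=\cosh\alpha s-\cosh fs$, we get
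$$
W=-\frac{\tilde V_2}{2\pi}\int_0^\infty\frac{ds}{s}\,e^{-b^2s}\,\frac{f\Lambda}{\sinh fs}\,\big[K_+-2\cosh(fs)K\big]. \tag{4.2}
$$
Using (3.9), (3.13) and $\mathcal C_3=c\tilde V_2/4\pi$, this becomes $W=W[\varrho]$, where
$$
W[\varrho]=-2\,\mathcal C_3\int_0^\infty\frac{ds}{s}\,e^{-b^2s}\,\frac{f\Lambda}{\sinh fs}\Big[\kappa^2-\alpha^2+\frac{(1-\varrho)\,\alpha^2\Lambda}{\cosh\alpha s-1}\Big]. \tag{4.3}
$$

The moduli enter only through $\varrho$, whose coefficient is proportional to $\Lambda^2$ and is non-negative. By (3.14), for every instanton and all $b^2>|f-\alpha|$,
$$
\boxed{\,W[0]\le W\le W[\varrho_1]\,.} \tag{4.4}
$$
Both bounds converge in this range and depend only on the charges and the torus.

In each bound, the function multiplying $e^{-b^2s}ds$ is even in $s$. At $s=0$ it equals $-\mathcal C_3(f^2-\alpha^2)(f^2-\kappa^2)$. Comparison with (1.1) gives
$$
W=\mathcal V+O(b^{-6}), \tag{4.5}
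$$
uniformly in the moduli. The agreement with supergravity thus survives arbitrarily small instantons, and also any average over moduli space.

At fixed moduli the error is smaller. Put $\Omega=-iF$. The standard heat coefficient of order $s^3$ is [15]
$$
\frac1{360}\int\mathrm{tr}\big[-4(D_k\Omega_{mn})^2+2(D_m\Omega_{mn})^2-12\,\Omega_{mn}\Omega_{nk}\Omega_{km}\big].
$$
On a Yang–Mills solution the middle term vanishes. The Bianchi identity then gives
$$
\int\mathrm{tr}(D_k\Omega_{mn})^2=-4\int\mathrm{tr}\,\Omega_{mn}\Omega_{nk}\Omega_{km}.
$$
Therefore
$$
K=\frac c{s^2}-\frac{c(\kappa^2+\alpha^2)}{12}+\frac{n_{-1}J\,s}{360(4\pi)^2}+O(s^2),\qquad J=\int\mathrm{tr}\,(D_kG_{mn})^2 .
$$

The first two terms agree with the constant-flux expression
$$
K=\frac{c\,(\kappa^2-\alpha^2)}{2(\cosh\kappa s-\cosh\alpha s)} .
$$
For that expression, (4.2) reduces to (3.6) with $l=3$, which equals $\mathcal V+O(b^{-10})$ by (3.7). Adding the term in $J$, we find
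$$
W=\mathcal V-\frac{n_{-1}\tilde V_2\,(f^2-\alpha^2)^2}{60(4\pi)^3}\,\frac{J}{b^8}+O(b^{-10}). \tag{4.6}
$$
For an instanton of size $\rho$, $J$ scales as $\rho^{-2}$. This is why (4.5) cannot be deduced from the expansion (4.6).

Finally we turn to stability. The lowest Landau level on $\tilde T^2$ has eigenvalue $f$. Minimised over the relative position, the lowest bosonic eigenvalues are

- $b^2+\lambda-f$, for the polarisations $5,6$;
- $b^2+\lambda_+-\alpha+f$, for the polarisations $1,\dots,4$.

The remaining polarisations are positive. The gauge-fixing term is non-negative, so a negative mode here is also a negative mode of the classical action. A tachyon is therefore present, at some relative position, exactly when
$$
b^2<b_c^2\equiv\max(f-\lambda,\ \alpha-f-\lambda_+).
$$
By (3.15), for every instanton,
$$
\boxed{\,b_*^2\le b_c^2\le|f-\alpha|\,,} \tag{4.7}
$$
with $b_*^2$ as in (1.2).

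Now $b_*^2>0$ exactly when $f$ lies outside the closed interval between $\alpha$ and $\kappa$. By (1.1), this is the condition $\mathcal V<0$. The lower bound in (4.7) is attained when $F^+$ is a direct sum of constant abelian fields of equal norm, so it is sharp.

For the D-string of [1] we have $\alpha=0$, and the number of strings is $n_1=n_{-1}f\tilde V_2/2\pi$. Then (4.6) reads
$$
W=\frac{n_1}{2b^2}\Big(N_3f-\frac{N_{-1}\tilde V_4}{16\pi^2}f^3\Big)-\frac{n_1f^3J}{1920\pi^2b^8}+O(b^{-10}).
$$
The first term is the result of [1]. Whenever it is negative, every instanton configuration develops a tachyon, at some relative position, for
$$
b^2<f-4\pi\sqrt{\frac{N_3}{N_{-1}\tilde V_4}}\ .
$$
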